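\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\as}{{\mathcal A}}
\newcommand{\ps}{{\mathcal P}}
\newcommand{\cs}{{\mathcal C}}
\newcommand{\qs}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
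\newcommand{\res}{\mathbin{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title[Growth of arbitrary cracks in elasto-plastic materials]
{Existence and intermittency of quasistatic crack growth\\
in elasto-plastic materials under antiplane shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the existence of quasistatic crack evolutions for the antiplane version
of the elasto-plastic fracture model of Dal Maso and Toader, in every dimension and
for arbitrary rectifiable cracks. Then we show that in every such evolution the crack
advances only by jumps. The jumps are finitely many in dimension two, and may be
infinitely many in higher dimension.
\end{abstract}
\maketitle

\section*{Introduction}
This paper concerns the quasistatic growth of cracks in an elastic--perfectly plastic
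body, when nothing is assumed on the shape or on the topology of the cracks. We work
in the generalized antiplane setting and we address two questions: whether an evolution
exists, and whether the crack can advance continuously in time.

Let $\Om\subset\R^N$ be the reference configuration. A state of the body consists of a
crack $K$, a scalar displacement $u$, and a decomposition $Du=e+p$, valid outside $K$,
into an elastic strain $e$ and a plastic strain $p$. With shear modulus and yield stress
normalized to one, the stored energy is $\frac12\int_\Om|e|^2\,dx$, and the passage to a
state $(\hat u,\hat e,\hat p,\hat K)$ with $K\subseteq\hat K$ dissipates the energy
\begin{equation}\label{introdiss}
|\hat p-p|(\Omb\setminus\hat K)+\kappa\,\hs^{N-1}(\hat K\setminus K),
\end{equation}
where $\kappa>0$ is the toughness. The body is driven by a time dependent boundary
displacement. A {\it quasistatic evolution} is a family of states with increasing cracks
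which satisfies an energy balance and a unilateral minimality property: no state with a
larger crack lowers the stored energy by more than \eqref{introdiss}. The model combines
the theory of brittle fracture of Francfort and Marigo \cite{FM} with the variational
formulation of perfect plasticity \cite{DDM}.

In the brittle case, existence was first obtained in the plane for cracks with a bounded
number of connected components \cite{DT02}, and this restriction was then removed in
\cite{FL,DFT}. In the elasto-plastic case only the first of these two stages has been
reached. Dal Maso and Toader \cite{DT10} introduced the model and proved existence in
planar elasto-plasticity, again under a bound on the number of components. For arbitrary
cracks in the antiplane case, they solved in \cite{DT22} the minimum problem which defines
a single time step, and introduced for this purpose the space $GBV_\star$. To our
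knowledge, the passage to continuous time has remained open, even for $N=2$.

The second question goes back to an observation of Rice \cite{R}: when the stress is
bounded, an infinitesimal advance of the crack releases no energy to pay for the new
surface. One therefore expects an intermittent growth, and this is seen in computations
\cite{BTBB,DH}. Dal Maso and Toader proved it in \cite{DT20} for a simplified antiplane
model, in which both the crack and the plastic slip are confined to a prescribed line.
In \cite{DT21} they proved that the crack length is a pure jump function for planar
pressure-sensitive materials, under assumptions on the crack path.

We answer both questions with no geometric hypothesis. We prove that the time
discretization scheme converges, up to subsequences, to a quasistatic evolution in every
dimension (Theorem \ref{existence}), and that in {\it every} quasistatic evolution the
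crack grows only by jumps (Theorem \ref{purejump}). If $N=2$ the crack changes only
finitely many times (Theorem \ref{finite}), while this is false for $N\ge3$
(Example \ref{tubes}). Our arguments are scalar, and we make no claim on the vectorial
models of \cite{DT10,DT21}.

Our starting point is the idea of Giacomini and Ponsiglione \cite{GP}. To pass to the
limit in a unilateral minimality property along cracks $K_n$, they compute the
$\Gamma$-limit of the relative perimeters $\hs^{N-1}(\partial^*E\setminus K_n)$, and they
take as limit crack the largest rectifiable set on which its density vanishes, called the
$\sigma$-limit of $K_n$. In plasticity this set does not carry enough information. A
finely perforated surface has empty $\sigma$-limit, but slip along it is cheaper than in
the sound material, so that the plastic dissipation is not lower semicontinuous. For this
reason we retain the whole density, as a weight $h$ with values in $[0,1]$. The discrete
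evolutions then converge to a {\it relaxed evolution}, in which \eqref{introdiss} is
replaced by
$$
\int\hat h\,d|\hat p-p|+\kappa\int(h-\hat h)\,d\hs^{N-1}.
$$
The main point is that a relaxed evolution never creates intermediate values of $h$.
We test minimality with the multiples $1\pm\eps$ of the increment of the evolution itself.
The corner of the function $y\mapsto y\wedge\kappa$, which expresses the competition
between slip and fracture, yields a gain of order $\eps$ on the partially broken region,
against an elastic cost of order $\eps^2$.

The plan of obtaining first a relaxed minimality property by $\Gamma$-convergence, and of
improving it afterwards through the energy balance, is due to Crismale and Friedrich
\cite{CF}. They use it for cohesive fracture with an activation threshold, and they
suggest elasto-plasticity as a possible further application. Their improvement rests on
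the threshold, which is absent here, and is obtained by a different argument.

Intermittency comes from a conflict between two facts. By minimality, a point can enter
the crack only if the opening there changes suddenly by at least $\kappa$. On the other
hand, since the stress is bounded, the gradients of all the increments of the displacement
are dominated outside the final crack by a single finite measure, and this prevents sudden
changes of the traces except at countably many times. In the plane we combine a similar
argument with the Sobolev inequality on thin bands of values of the displacement.

Section \ref{setting} contains the precise formulation of the model. Weighted limits of
cracks are introduced in Section \ref{weights}, and the corresponding results of
compactness, lower semicontinuity and stability are proved in Sections \ref{compactness}
and \ref{stability}. In Section \ref{relaxed} we study relaxed evolutions, and in Section
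\ref{existsec} we deduce the existence theorem. Sections \ref{jumpsec} and \ref{numbersec}
are devoted to intermittency.

\section{The model and its functional setting}\label{setting}
We fix $N\ge2$, $\kappa>0$, a bounded open set $\Om\subset\R^N$ with Lipschitz boundary,
and an open ball $B\supset\Omb$. We write $\hs$ for $\hs^{N-1}$. {\it Rectifiable} means
Borel and countably $(\hs,N-1)$-rectifiable, and a {\it crack} is a rectifiable subset of
$\Omb$ with finite $\hs$-measure. Cracks, and the weights defined below, are identified up
to $\hs$-null sets. We refer to \cite{AFP} for $BV$ functions and sets of finite perimeter.
The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\Om;\R^N)$, and
$\qs(e):=\frac12\|e\|^2$. Functions on $\Om$ are extended by zero, and integrable
functions are identified with absolutely continuous measures.

For a bounded interval $I$ let $\tau_I(r):=\int_0^r1_I(s)\,ds$, and let
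$T_M:=\tau_{[-M,M]}$. We denote by $X$ the set of measurable functions $v:\R^N\to\R$ which
vanish outside $\Om$ and satisfy $T_Mv\in BV(\R^N)$ for all $M>0$ and
$$
\sup_{M>0}\Big(\int|\nabla T_Mv|\,dx+|D^cT_Mv|(\R^N)
+\int_{J_{T_Mv}}|[T_Mv]|\wedge1\,d\hs\Big)<+\infty .
$$
These are the functions of $GBV_\star(B)$ vanishing outside $\Om$. We use the following
facts from \cite[Section 3]{DT22}. The set $X$ is a vector space. Every $v\in X$ has an
approximate gradient $\nabla v\in L^1$, a Cantor derivative $D^cv$ which is a bounded
measure vanishing on sets of finite $\hs$-measure, and a rectifiable jump set $J_v$. The
traces $v^\pm$ on $J_v$ and the approximate limit $\tilde v$ outside $J_v$ exist and are
finite $\hs$-a.e., and $[v]:=v^+-v^-$ satisfies $\int|[v]|\wedge1\,d\hs<+\infty$. Each of
the three terms in
$$
Dv:=\nabla v+D^cv+[v]\nu_v\,\hs\res J_v
$$
depends linearly on $v$. The variation $|Dv|$ may be infinite because of the last term.
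By truncation, the chain rule and the coarea formula extend from $BV$ to $X$:
\begin{gather}
D\tau_I(v)=1_{\{\tilde v\in I\}}(\nabla v+D^cv)
+\big(\tau_I(v^+)-\tau_I(v^-)\big)\nu_v\,\hs\res J_v,\label{chain}\\
\int g\,d|Dv|=\int_\R\int_{\partial^*\{v>s\}}g\,d\hs\,ds
\qquad\text{for every Borel function }g\ge0.\label{coarea}
\end{gather}

Given $w\in H^1(\Om)$, a configuration $c=(u,e,p,K)$ is {\it admissible} for $w$ if $K$ is
a crack, $z:=u-w\in X$, $e\in L^2(\Om;\R^N)$, and $p$ is a bounded measure on
$\Omb\setminus K$ with
$$
p=Dz+\nabla w-e\qquad\text{on }\Omb\setminus K .
$$
Thus $Du=e+p$ in $\Om\setminus K$, while on $\partial\Om\setminus K$ the measure $p$
records the slip between $u$ and $w$. As in \cite{GP}, a traction free part of the
boundary is treated by including it in the initial crack. For two configurations with
$K\subseteq\hat K$ we denote the quantity \eqref{introdiss} by $d(c,\hat c)$. It satisfies
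the triangle inequality.

From now on we fix a boundary datum $w\in W^{1,1}(0,T;H^1(\Om))$, and we set
$W(s,t):=\int_s^t\|\nabla\dot w\|\,dr$.

\begin{definition}[\bf quasistatic evolution]\label{defqe}
A map $t\mapsto c(t)=(u(t),e(t),p(t),K(t))$ on $[0,T]$, with $c(t)$ admissible for
$w(t)$, is a quasistatic evolution if the following hold:
\begin{itemize}
\item[(1)] {\it irreversibility:} $K(s)\subseteq K(t)$ for $s\le t$;
\item[(2)] {\it unilateral minimality:} $\qs(e(t))\le\qs(\hat e)+d(c(t),\hat c)$ for every
$t$ and every $\hat c$ admissible for $w(t)$ with $K(t)\subseteq\hat K$;
\item[(3)] {\it energy balance:} $\Diss(0,T)<+\infty$, and for every $t$
\begin{equation}\label{balance}
\qs(e(t))+\Diss(0,t)=\qs(e(0))+\int_0^t\la e(r),\nabla\dot w(r)\ra\,dr,
\end{equation}
where $\Diss(s,t)$ is the supremum of $\sum_id(c(t_{i-1}),c(t_i))$ over the partitions of
$[s,t]$.
\end{itemize}
\end{definition}

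The integral in \eqref{balance} is well defined by Lemma \ref{lower} below.

It is convenient to rewrite minimality in terms of weights. A {\it weight} is a Borel
function $h:\R^N\to[0,1]$ such that $\{h<1\}$ is a rectifiable subset of $\Omb$ and
$\int(1-h)\,d\hs<+\infty$. The weight of a crack $K$ is $h_K:=1-1_K$. For $(v,f)$ in
$Y:=X\times L^2(\Om;\R^N)$ we set
\begin{align*}
\ps_h(v,f)&:=\int|\nabla v-f|\,dx+|D^cv|(\R^N)+\int_{J_v}h\,|[v]|\,d\hs
=\int h\,d|Dv-f|,\\
\cs_h(v,f)&:=\int|\nabla v-f|\,dx+|D^cv|(\R^N)+\int_{J_v}h\,(|[v]|\wedge\kappa)\,d\hs .
\end{align*}
Then $\ps_h$ is a seminorm with values in $[0,+\infty]$, and
\begin{equation}\label{CP}
\cs_h(v,f)\le\ps_{\hat h}(v,f)+\kappa\int(h-\hat h)\,d\hs
\qquad\text{whenever }\hat h\le h .
\end{equation}
Given $\eps\ge0$, we say that $(e,h)$ is {\it $\eps$-stable} if
\begin{equation}\label{stable}
\la e,f\ra+\qs(f)+\cs_h(v,f)\ge-\eps\qquad\text{for all }(v,f)\in Y,
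\end{equation}
and {\it stable} if this holds with $\eps=0$.

A configuration $c$ satisfies the minimality property (2) up to an error $\eps$ if and
only if $(e,h_K)$ is $\eps$-stable. Indeed, a competitor $\hat c$ gives a pair
$(v,f)=(\hat u-u,\hat e-e)$ with $\cs_{h_K}(v,f)\le d(c,\hat c)$ by \eqref{CP}. Conversely,
every pair $(v,f)$ is obtained in this way, with equality, by taking
$\hat K=K\cup\{|[v]|>\kappa\}$.

If $(e,h)$ is stable, testing with $(\lambda v,\lambda f)$ and letting $\lambda\to0^\pm$
we obtain
\begin{equation}\label{euler}
|\la e,f\ra|\le\ps_h(v,f)\qquad\text{for all }(v,f)\in Y .
\end{equation}
The choice $v=0$ shows that $|e|\le1$ a.e.

\section{Weighted limits of cracks}\label{weights}
In this section we recast the $\Gamma$-limit of relative perimeters studied in \cite{GP}
as a convergence of cracks to a weight. For a set $E$ of finite perimeter in $B$ and a
Borel set $A\subseteq B$ we put $\Per_h(E,A):=\int_{A\cap\partial^*E}h\,d\hs$.

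\begin{definition}[\bf convergence to a weight]\label{defconv}
A sequence of cracks $K_n$ converges to a weight $h$, and we write $K_n\to h$, if
$\sup_n\hs(K_n)<+\infty$ and for every set $E$ of finite perimeter in $B$:
\begin{itemize}
\item[(i)] $\Per_h(E,A)\le\liminf_n\Per_{h_{K_n}}(E_n,A)$ whenever $A\subseteq B$ is open
and $E_n\to E$ in $L^1(B)$;
\item[(ii)] there exist $E_n\to E$ in $L^1(B)$ with
$\Per_{h_{K_n}}(E_n,B)\to\Per_h(E,B)$.
\end{itemize}
\end{definition}

A sequence as in (ii) is called a recovery sequence. By (i), along such a sequence the
measures $\Per_{h_{K_n}}(E_n,\cdot)$ converge weakly$^*$ to $\Per_h(E,\cdot)$. As for any
$\Gamma$-convergence, $K_n\to h$ provided that every subsequence has a further subsequence
converging to $h$.

\begin{remark}\label{remconv}
If $K_n\to h$, then $\{h=0\}$ is the $\sigma$-limit of $K_n$ in the sense of \cite{GP}.
If $\hs(K_n\triangle K)\to0$, then $K_n\to h_K$. Indeed, constant sequences give (ii),
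while (i) follows from the lower semicontinuity of the perimeter in $A\setminus C$, where
$C\subseteq K$ is compact and $\hs(K\setminus C)$ is small.
\end{remark}

\begin{proposition}[\bf compactness]\label{compw}
Every sequence of cracks with $\sup_n\hs(K_n)<+\infty$ has a subsequence converging to a
weight.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.3]{GP}, applied in $B$ with $g_n\equiv1$, there is a Borel function
$h^-\ge0$ such that, along a subsequence and for every open $A\subseteq B$, the functionals
$E\mapsto\hs(A\cap\partial^*E\setminus K_n)$ $\Gamma$-converge in $L^1(B)$ to
$$
\gamma_E(A):=\int_{A\cap\partial^*E}h^-(x,\nu_E)\,d\hs .
$$
We may assume that $\hs\res K_n$ converges weakly$^*$ to a measure $\mu$, which is
supported in $\Omb$. Constant sequences give $\gamma_E\le\hs\res\partial^*E$. Recovery
sequences and the lower semicontinuity of the perimeter give
$\hs\res\partial^*E\le\gamma_E+\mu$. Since $\gamma_F=\gamma_{B\setminus F}$ and
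$\nu_E=\pm\nu_F$ a.e.\ on $\partial^*E\cap\partial^*F$, the densities of $\gamma_E$ and
$\gamma_F$ agree a.e.\ on this intersection.

Hence every countable family $(E_k)$ determines a function $h$, equal to the density of
$\gamma_{E_k}$ on $\partial^*E_k$ and to $1$ outside $\bigcup_k\partial^*E_k$, and
$0\le(1-h)\hs\le\mu$. In particular $h$ is a weight. The supremum of $\int(1-h)\,d\hs$
over all countable families is attained by the union of a maximizing sequence of families.
For this union and any $E$, the density of $\gamma_E$ equals $1$ a.e.\ on
$\partial^*E\setminus\bigcup_k\partial^*E_k$, as otherwise we could add $E$ to the family.
Therefore $\gamma_E=\Per_h(E,\cdot)$.
\end{proof}

\begin{proposition}[\bf comparison]\label{compare}
Let $K_n\subseteq K_n'$, $K_n\to h$ and $K_n'\to h'$. Then $h'\le h$ and
$$
\int(h-h')\,d\hs\le\liminf_{n\to\infty}\hs(K_n'\setminus K_n).
$$
\end{proposition}

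\begin{proof}
Pass to a subsequence along which the lower limit is a limit and
$\hs\res(K_n'\setminus K_n)$ converges weakly$^*$ to a measure $\mu$. For every set $F$ of
finite perimeter in $B$ we have
$$
\Per_{h_{K_n'}}(F,\cdot)\le\Per_{h_{K_n}}(F,\cdot)
\le\Per_{h_{K_n'}}(F,\cdot)+\hs\res(K_n'\setminus K_n).
$$
Given $E$, use the first inequality along a recovery sequence relative to $K_n$, and the
second along a recovery sequence relative to $K_n'$. By (i) we get
$\Per_{h'}(E,\cdot)\le\Per_h(E,\cdot)\le\Per_{h'}(E,\cdot)+\mu$. The rectifiable set
$\{h\ne h'\}$ is covered, up to a null set, by countably many reduced boundaries, and so
$0\le(h-h')\hs\le\mu$.
\end{proof}

The next lemma takes care of the boundary condition.

\begin{lemma}\label{inside}
If $K_n\to h$, every set $E\subseteq\Om$ of finite perimeter has a recovery sequence made
of subsets of $\Om$.
\end{lemma}

\begin{proof}
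Let $E_n$ be any recovery sequence and let $h_n:=h_{K_n}$. The perimeter measure is
submodular, hence
$$
\Per_{h_n}(E_n\cap\Om,B)\le\Per_{h_n}(E_n,B)+\Per_{h_n}(\Om,B)-\Per_{h_n}(E_n\cup\Om,B).
$$
Since $K_n\cap\partial^*(E_n\cup\Om)\subseteq K_n\cap\partial\Om$, the difference of the
last two terms is at most $\Per_1(\Om,B)-\Per_1(E_n\cup\Om,B)$. This has nonpositive upper
limit because $E_n\cup\Om\to\Om$. Thus $E_n\cap\Om$ is a recovery sequence.
\end{proof}

\section{Compactness and lower semicontinuity for the displacements}\label{compactness}
A piece of the body which is detached by the crack can be translated at no cost, so that
compactness can hold only after subtracting piecewise constant functions. This device is
borrowed from \cite{F,DT22,CC}. Here the pieces are determined by the limit weight alone.

Given a crack $\Sigma$, let $\as(\Sigma)$ be the family of sets $E\subseteq\R^N$, modulo
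Lebesgue null sets, such that $|D1_E|\le\hs\res\Sigma$ and either $E$ or its complement is
contained in $\Om$. This family is closed under complements, finite unions and
$L^1_{\rm loc}$ limits, so it is a $\sigma$-algebra. Moreover it is compact in
$L^1_{\rm loc}$. A nonatomic element of positive and finite measure would contain a
sequence of elements whose pairwise symmetric differences have half its measure, against
compactness. Hence $\R^N$ is the union of at most countably many atoms $P_0,P_1,\dots$,
with $\R^N\setminus\Om\subseteq P_0$. We call them the {\it pieces} of $\Sigma$.

A point has density $\frac12$ for at most two pieces, so
$\sum_j\hs(\partial^*P_j)\le2\hs(\Sigma)$. Fix an orientation of $\Sigma$. By
\cite[Theorem 4.17]{AFP}, up to a null set $\Sigma$ is the disjoint union of the sets
\begin{equation}\label{sjl}
\Sigma_{jl}:=\{x\in\Sigma:\ 1_{P_j}^+(x)=1,\ 1_{P_l}^-(x)=1\},\qquad j,l\ge0,
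\end{equation}
where $j=l$ is allowed. We set
$$
X_\Sigma:=\{a\in X:\ |Da|(\R^N\setminus\Sigma)=0\}.
$$
This space consists exactly of the functions $\sum_{j\ge1}c_j1_{P_j}$ with $c_j\in\R$.
Indeed, the truncations of such a function satisfy $|DT_Ma|\le2M\hs\res\Sigma$.
Conversely, by \eqref{coarea} almost all superlevel sets of an element of $X_\Sigma$
belong to $\as(\Sigma)$.

In the next two propositions we assume that $K_n\to h$, and we put $h_n:=h_{K_n}$ and
$\Sigma:=\{h=0\}$.

\begin{proposition}[\bf compactness]\label{compu}
Let $v_n\in X$ satisfy $\ps_{h_n}(v_n,0)\le C$. Then there exist $a_n\in X_\Sigma$ such
that a subsequence of $v_n-a_n$ converges a.e.\ to a finite function.
\end{proposition}

\begin{proof}
Let $c_{n,j}$ be a median of $v_n$ on $P_j$ for $j\ge1$, and let $c_{n,0}:=0$. We have
$|DT_M(v_n-c_{n,j})|(B)\le C+2M\hs(K_n)$. By a diagonal argument we may assume that
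$v_n-c_{n,j}\to V_j$ a.e.\ for every $j$, where $V_j$ has values in $[-\infty,+\infty]$,
is constant outside $\Om$, and has truncations in $BV(B)$. By \eqref{coarea}, Fatou's lemma
and (i),
$$
\int_\R\Per_h(\{V_j>s\},B)\,ds\le C .
$$
Choose $s_k\to+\infty$ such that $E_k:=\{V_j>s_k\}$ satisfies $\Per_h(E_k,B)\to0$. Since
$|D1_{E_k}|\le\Per_h(E_k,\cdot)+(1-h)\hs$, the set $E:=\{V_j=+\infty\}$ satisfies
$|D1_E|\le(1-h)\hs$. It follows that $h=0$ a.e.\ on $\partial^*E$, that is
$E\in\as(\Sigma)$.

If $j\ge1$, then $|E\cap P_j|\le\frac12|P_j|$ by the choice of $c_{n,j}$, and if $j=0$,
then $E\subseteq\Om$. As $P_j$ is an atom, in both cases $|E\cap P_j|=0$. The same holds
for $\{V_j=-\infty\}$, so we can take $a_n:=\sum_jc_{n,j}1_{P_j}$.
\end{proof}

\begin{proposition}[\bf lower semicontinuity]\label{lsc}
Let $(v_n,f_n)\in Y$ and $a_n\in X_\Sigma$. Assume that $v_n-a_n$ converges a.e.\ to a
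finite function $v$, that $f_n\weak f$ in $L^2$, and that
$L:=\liminf_n\ps_{h_n}(v_n,f_n)<+\infty$. Then $v\in X$ and $\ps_h(v,f)\le L$.
\end{proposition}

\begin{proof}
Up to a subsequence, the measures $\lambda_n:=h_n|Dv_n-f_n|$ converge weakly$^*$ to a
measure $\lambda$ of mass $L$, the measures $\hs\res(K_n\cup\Sigma)$ converge weakly$^*$ to
a measure $\mu$, and $|f_n|\weak F$ in $L^2$. Let $y_n:=v_n-a_n$, so that $Dy_n=Dv_n$
outside $\Sigma$. For a bounded interval $I$, formula \eqref{chain} gives
\begin{align}
\big|D\tau_I(y_n)-1_{\{y_n\in I\}}f_n\big|&\le\lambda_n+|I|\,\hs\res(K_n\cup\Sigma),
\label{lsc1}\\
h_n|D\tau_I(y_n)|&\le\lambda_n+|f_n|+|I|\,\hs\res\Sigma .\label{lsc2}
\end{align}
By \eqref{lsc1} we have $\tau_I(v)\in BV(\R^N)$.

\step{Step 1: The singular part.}
Using \eqref{coarea}, Fatou's lemma and (i) on open sets, we deduce from \eqref{lsc2} that
$h|D\tau_I(v)|\le\lambda+F+|I|\,\hs\res\Sigma$. The left hand side vanishes on $\Sigma$, so
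that
$$
h|D\tau_I(v)|\le\lambda+F .
$$
Since $|[T_Mv]|\wedge1\le h|[T_Mv]|+1-h$, this proves that $v\in X$. Letting $I$ invade
$\R$, we see that the singular part of $h|Dv-f|$ is bounded by the singular part of
$\lambda$.

\step{Step 2: The absolutely continuous part.}
If $|\{v\in\partial I\}|=0$, then $1_{\{y_n\in I\}}f_n\weak1_{\{v\in I\}}f$, and
\eqref{lsc1} yields $|D\tau_I(v)-1_{\{v\in I\}}f|\le\lambda+|I|\mu$. Denoting by
$\lambda^a$ and $\mu^a$ the Lebesgue densities, we get
$$
|\nabla v-f|\le\lambda^a+|I|\,\mu^a\qquad\text{a.e.\ on }\{v\in I\}.
$$
The real line is covered by countably many such intervals of arbitrarily small length.
Hence $|\nabla v-f|\le\lambda^a$ a.e., and together with Step 1 this gives
$h|Dv-f|\le\lambda$.
\end{proof}

\begin{corollary}\label{poincare}
For every crack $\Sigma$ and every $\eps>0$ there is $\gamma>0$ with the following
property. If $v\in X$ and $|Dv|(\R^N\setminus\Sigma)\le\gamma$, then
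$\int|v-a|\wedge1\,dx\le\eps$ for some $a\in X_\Sigma$.
\end{corollary}

\begin{proof}
Let $|Dv_n|(\R^N\setminus\Sigma)\to0$. By the two propositions with $K_n=\Sigma$, along a
subsequence $v_n-a_n\to v$ a.e., with $a_n,v\in X_\Sigma$. Then $v_n-(a_n+v)\to0$ a.e., and
the assertion follows by contradiction.
\end{proof}

\section{Stability of the unilateral minimality property}\label{stability}
The following theorem is the counterpart for plasticity of the stability result of
\cite{GP}. Because of the linear growth, the jump of a competitor can be moved onto
recovery sequences by means of cut-off functions.

\begin{theorem}\label{stabthm}
Let $K_n\to h$, $e_n\weak e$ in $L^2$ and $\eps_n\to0$. If $(e_n,h_{K_n})$ is
$\eps_n$-stable, then $(e,h)$ is stable.
\end{theorem}

\begin{proof}
Let $(v,f)\in Y$. Since $\limsup_{M\to\infty}\cs_h(T_Mv,f)\le\cs_h(v,f)$, it is enough to
check \eqref{stable} for $v\in BV(\R^N)$.

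Up to a null set, $J_v$ is covered by the reduced boundaries of countably many sets $E_k$
of finite perimeter, of the form $\{v>s\}$ with $s>0$ or $\{v\le s\}$ with $s<0$. These
sets are contained in $\Om$. Split $J_v$ into disjoint Borel sets
$C_k\subseteq\partial^*E_k$. Then the jump part of $Dv$ is $D^jv=\sum_k\zeta_kD1_{E_k}$,
where $|\zeta_k|=|[v]|1_{C_k}$. Given $\eps>0$, choose $k_0$ and $\varphi_k\in C^1_c(B)$ such
that
$$
\sum_{k\le k_0}\int_{\partial^*E_k}|\varphi_k-\zeta_k|\,d\hs
+\sum_{k>k_0}\int_{\partial^*E_k}|\zeta_k|\,d\hs<\eps .
$$
Let $E_{k,n}\subseteq\Om$ be a recovery sequence for $E_k$, given by Lemma \ref{inside}, and
set
$$
v_n:=v+\sum_{k\le k_0}\varphi_k\,(1_{E_{k,n}}-1_{E_k})\in X .
$$
Then $\nabla v_n\to\nabla v$ in $L^1$ and $D^cv_n=D^cv$, while $D^jv_n$ differs from
$\sum_{k\le k_0}\varphi_kD1_{E_{k,n}}$ by a measure of mass less than $\eps$. The function
$y\mapsto|y|\wedge\kappa$ is subadditive and $1$-Lipschitz, so that
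\begin{align*}
\limsup_{n\to\infty}\int_{J_{v_n}\setminus K_n}|[v_n]|\wedge\kappa\,d\hs
&\le\eps+\sum_{k\le k_0}\lim_{n\to\infty}
\int_{\partial^*E_{k,n}\setminus K_n}|\varphi_k|\wedge\kappa\,d\hs\\
&=\eps+\sum_{k\le k_0}\int_{\partial^*E_k}h\,(|\varphi_k|\wedge\kappa)\,d\hs
\le2\eps+\int_{J_v}h\,(|[v]|\wedge\kappa)\,d\hs .
\end{align*}
Testing the $\eps_n$-stability with $(v_n,f)$, we obtain
$\la e,f\ra+\qs(f)+\cs_h(v,f)\ge-2\eps$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Relaxed evolutions}\label{relaxed}
We now allow evolutions in which the crack is replaced by a weight, and we show that no
intermediate value of the weight is ever created.

Consider a map $t\mapsto(z(t),e(t),h(t))$ on $[0,T]$, where $(z(t),e(t))\in Y$, $h(t)$ is a
weight, $h(t)\le h(s)$ for $s\le t$, and $\ps_{h(t)}(z(t),e(t)-\nabla w(t))<+\infty$. For
$s\le t$ we set
\begin{gather*}
v_{st}:=z(t)-z(s),\qquad f_{st}:=e(t)-e(s)-\nabla w(t)+\nabla w(s),\\
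d(s,t):=\ps_{h(t)}(v_{st},f_{st})+\kappa\int\big(h(s)-h(t)\big)\,d\hs,
\end{gather*}
and we let $\Diss(s,t)$ be the supremum of $\sum_id(t_{i-1},t_i)$ over the partitions of
$[s,t]$. Both terms of $d$ satisfy the triangle inequality, so $\Diss$ is additive on
adjacent intervals.

\begin{definition}[\bf relaxed evolution]
Such a map is a {\it stable path} if $(e(t),h(t))$ is stable for every $t$ and
$\Diss(0,T)<+\infty$. A stable path satisfying \eqref{balance} is a
{\it relaxed evolution}.
\end{definition}

By Section \ref{setting}, quasistatic evolutions correspond exactly to relaxed evolutions
whose weights take only the values $0$ and $1$, through $z=u-w$ and $h=h_K$.

\begin{lemma}\label{stress}
Let $(e_1,h_1)$ and $(e_2,h_2)$ be $\eps$-stable, with $h_2\le h_1$. Let $(v,f)\in Y$,
$g:=e_2-e_1-f$ and $d:=\ps_{h_2}(v,f)+\kappa\int(h_1-h_2)\,d\hs$. Then
$$
\|f\|^2\le16\,(d+\|g\|^2)+24\,\eps .
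$$
\end{lemma}

\begin{proof}
Test the first pair with $(v,f)$ and the second with $(-v/2,-f/2)$. By \eqref{CP},
$$
-\la e_1,f\ra\le\tfrac12\|f\|^2+d+\eps,\qquad
\la e_2,f\ra\le\tfrac14\|f\|^2+d+2\eps .
$$
Adding, we get $\frac14\|f\|^2\le2d+3\eps+\|f\|\|g\|$, and we conclude by
$\|f\|\|g\|\le\frac18\|f\|^2+2\|g\|^2$.
\end{proof}

Along a stable path we therefore have
\begin{equation}\label{fst}
\|f_{st}\|^2\le16\,\big(\Diss(s,t)+W(s,t)^2\big).
\end{equation}
The next lemma contains the usual lower energy estimate for rate-independent processes
(see \cite{MR}).

\begin{lemma}\label{lower}
Along a stable path, $t\mapsto e(t)$ has strong one-sided limits everywhere and at most
countably many discontinuities. Set
$$
\eta(s,t):=\int_s^t\la e(r)-e(t),\nabla\dot w(r)\ra\,dr+\qs(\nabla w(t)-\nabla w(s)).
$$
Then $\sum_i|\eta(t_{i-1},t_i)|\to0$ along partitions with vanishing mesh, and for every $t$
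\begin{equation}\label{lowerest}
\qs(e(t))+\Diss(0,t)\ge\qs(e(0))+\int_0^t\la e(r),\nabla\dot w(r)\ra\,dr .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{fst}, since $\Diss(0,\cdot)$ is monotone and
bounded. The second follows from the first by dominated convergence, and from
$\sum_iW(t_{i-1},t_i)^2\to0$. As $e(s)+f_{st}=e(t)-\nabla w(t)+\nabla w(s)$, we have
\begin{equation}\label{identity}
\la e(s),f_{st}\ra+\qs(f_{st})
=\qs(e(t))-\qs(e(s))-\int_s^t\la e,\nabla\dot w\ra\,dr+\eta(s,t).
\end{equation}
By stability at time $s$ and \eqref{CP}, the left hand side is at least $-d(s,t)$. Summing
over finer and finer partitions of $[0,t]$ we obtain \eqref{lowerest}.
\end{proof}

We come to the key property of relaxed evolutions.

\begin{proposition}\label{noporous}
Along a relaxed evolution, for every $s<t$ and $0<\eps<1$ we have
\begin{align}
\int\big(h(s)-h(t)\big)\big(\kappa-|[v_{st}]|\big)^+\,d\hs&\le\eta(s,t),\label{opening}\\
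\frac{\eps\kappa}2\int\min\big\{h(t),\,h(s)-h(t)\big\}\,d\hs
&\le\eta(s,t)+\eps^2\qs(f_{st}).\label{scaling}
\end{align}
Moreover, for every $t$ and for $\hs$-a.e.\ $x$, either $h(t)(x)=0$ or $h(t)(x)=h(0)(x)$.
\end{proposition}

\begin{proof}
Write $v=v_{st}$, $f=f_{st}$ and $y=|[v]|$, with $y=0$ outside $J_v$, and let
$$
R:=\la e(s),f\ra+\int|\nabla v-f|\,dx+|D^cv|(\R^N).
$$
By \eqref{identity}, the energy balance and $d(s,t)\le\Diss(s,t)$,
\begin{equation}\label{np1}
R+\qs(f)+\int\big(h(t)\,y+\kappa\,(h(s)-h(t))\big)\,d\hs\le\eta(s,t).
\end{equation}
Let $0\le\eps<1$. We test stability at time $s$ with $(1+\eps)(v,f)$ and $(1-\eps)(v,f)$,
and we take the average. This gives
\begin{equation}\label{np2}
R+(1+\eps^2)\qs(f)+\int h(s)\,m_\eps(y)\,d\hs\ge0,
\end{equation}
where
$m_\eps(y):=\frac12\big(((1+\eps)y)\wedge\kappa\big)+\frac12\big(((1-\eps)y)\wedge\kappa\big)$.
Subtracting \eqref{np2} from \eqref{np1},
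$$
\int\Big(h(t)\big(y-m_\eps(y)\big)+\big(h(s)-h(t)\big)\big(\kappa-m_\eps(y)\big)\Big)\,d\hs
\le\eta(s,t)+\eps^2\qs(f).
$$
By concavity $m_\eps(y)\le y\wedge\kappa$, so both terms of the integrand are nonnegative.
The case $\eps=0$ gives \eqref{opening}. Moreover
$$
m_\eps(y)\le\tfrac12\big(\kappa+(1-\eps)y\big)\le\big(1-\tfrac\eps2\big)(y\vee\kappa).
$$
Hence at least one of the numbers $y-m_\eps(y)$ and $\kappa-m_\eps(y)$ is not smaller than
$\eps\kappa/2$, and \eqref{scaling} follows.

Now let $(t_i)$ be a partition of $[0,t]$. Since $h(t_i)\ge h(t)$ and
$r\mapsto\min\{h(t),r\}$ is subadditive,
$$
\min\{h(t),h(0)-h(t)\}\le\sum_i\min\{h(t_i),h(t_{i-1})-h(t_i)\}.
$$
By \eqref{fst}, $\sum_i\qs(f_{t_{i-1}t_i})\le C$ with $C$ independent of the partition.
We sum \eqref{scaling} over $i$ and let the mesh tend to zero. Lemma \ref{lower} yields
$$
\int\min\{h(t),h(0)-h(t)\}\,d\hs\le\frac{2C\eps}\kappa ,
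$$
and the last assertion follows as $\eps\to0$.
\end{proof}

\section{Existence of quasistatic evolutions}\label{existsec}
Let $c_0=(u_0,e_0,p_0,K_0)$ be admissible for $w(0)$ and satisfy the minimality property
(2) of Definition \ref{defqe}. For instance, this property holds if $e_0=0$.

Consider partitions $0=t_n^0<\dots<t_n^{k_n}=T$ with vanishing mesh, and tolerances
$\eps_n^i\ge0$ with $\eps_n:=\sum_i\eps_n^i\to0$. Starting from $c_n^0:=c_0$, let $c_n^i$
minimize, up to the error $\eps_n^i$, the functional
\begin{equation}\label{scheme}
c\mapsto\qs(e)+d(c_n^{i-1},c)
\end{equation}
among the configurations admissible for $w(t_n^i)$ with $K_n^{i-1}\subseteq K$. Such
configurations certainly exist if $\eps_n^i>0$. Exact minimizers, which are the subject of
\cite{DT22}, are also allowed. For $t_n^i\le t<t_n^{i+1}$, and for $t=T$ when $i=k_n$, we set
$(u_n,e_n,p_n,K_n)(t):=c_n^i$, $w_n(t):=w(t_n^i)$ and
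$$
\pi_n(t):=\sum_{1\le j\le i}|p_n^j-p_n^{j-1}|(\Omb\setminus K_n^j),\qquad
m_n(t):=\hs(K_n(t)\setminus K_0).
$$
The existence theorem reads as follows.

\begin{theorem}\label{existence}
There exists a quasistatic evolution $t\mapsto(u(t),e(t),p(t),K(t))$ with initial value
$c_0$ such that, along a subsequence independent of $t$, for every $t\in[0,T]$:
\begin{itemize}
\item[(1)] $K_n(t)\to h_{K(t)}$, so that $K_n(t)$ $\sigma$-converges to $K(t)$, and
$\hs(K_n(t))\to\hs(K(t))$;
\item[(2)] $e_n(t)\to e(t)$ strongly in $L^2(\Om;\R^N)$, and
$\pi_n(t)+\kappa m_n(t)\to\Diss(0,t)$;
\item[(3)] along a further subsequence depending on $t$, we have $u_n(t)-a_n\to u(t)$
a.e.\ in $\Om$ for suitable $a_n\in X_{K(t)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $z_n(t):=u_n(t)-w_n(t)$ and $h_n(t):=h_{K_n(t)}$.

\step{Step 1: Discrete estimates.}
By the triangle inequality for $d$, the pair $(e_n(t),h_n(t))$ is $\eps_n$-stable. In
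\eqref{scheme} we can compare with the configuration obtained from $c_n^{i-1}$ by adding
$w(t_n^i)-w(t_n^{i-1})$ to the displacement and its gradient to the elastic strain. Summing
over the steps we get, for $t_n^i\le t<t_n^{i+1}$,
\begin{equation}\label{discen}
\qs(e_n(t))+\pi_n(t)+\kappa m_n(t)
\le\qs(e_0)+\int_0^{t_n^i}\la e_n,\nabla\dot w\ra\,dr
+\frac12\sum_jW(t_n^{j-1},t_n^j)^2+\eps_n ,
\end{equation}
and the last two terms tend to zero. Hence $\|e_n(t)\|$, $\pi_n(t)$ and $m_n(t)$ are bounded
uniformly in $n$ and $t$. So are $\ps_{h_n(t)}(z_n(t),0)$ and
$\ps_{h_n(t)}(z_n(t),e_n(t)-\nabla w_n(t))$, since the latter equals
$|p_n(t)|(\Omb\setminus K_n(t))\le|p_0|(\Omb\setminus K_0)+\pi_n(t)$. Moreover, for $s<t$,
\begin{equation}\label{discp}
|p_n(t)-p_n(s)|(\Omb\setminus K_n(t))\le\pi_n(t)-\pi_n(s).
\end{equation}

\step{Step 2: Choice of the limit.}
By Helly's theorem we may assume that $\pi_n\to\pi$ and $m_n\to m$ pointwise. Let
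$\Theta\subset[0,T]$ be a countable dense set containing $0$, $T$ and the discontinuities
of $\pi$ and $m$. By Propositions \ref{compw} and \ref{compu} and a diagonal argument, we
may assume that for every $t\in\Theta$
\begin{equation}\label{limits}
K_n(t)\to h(t),\qquad e_n(t)\weak e(t),\qquad z_n(t)-a_n(t)\to z(t)\ \text{ a.e.},
\end{equation}
with $a_n(t)\in X_{\{h(t)=0\}}$ and $a_n(0)=0$. For $t\notin\Theta$ we obtain
\eqref{limits} along a further subsequence depending on $t$. By Proposition \ref{lsc},
$z(t)\in X$ and $\ps_{h(t)}(z(t),e(t)-\nabla w(t))<+\infty$. By Theorem \ref{stabthm},
$(e(t),h(t))$ is stable.

We claim that for all $s<t$
\begin{equation}\label{twoest}
h(t)\le h(s),\qquad\int\big(h(s)-h(t)\big)\,d\hs\le m(t)-m(s),\qquad
\ps_{h(t)}(v_{st},f_{st})\le\pi(t)-\pi(s).
\end{equation}
If one of the two times belongs to $\Theta$, then \eqref{limits} holds at both times along
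a common subsequence. The first two relations follow from Proposition \ref{compare}. In
particular $a_n(t)-a_n(s)\in X_{\{h(t)=0\}}$, and the third relation follows from
\eqref{discp} and Proposition \ref{lsc}. In the remaining case we insert a point of
$\Theta$ between $s$ and $t$ and use the triangle inequality. Thus we have obtained a
stable path with
\begin{equation}\label{dissle}
\Diss(0,t)\le\pi(t)+\kappa\int\big(h(0)-h(t)\big)\,d\hs\le\pi(t)+\kappa m(t).
\end{equation}

The first two convergences in \eqref{limits} hold for every $t$ without further extraction.
Indeed, let $t\notin\Theta$, let $(e',h')$ be any limit point of $(e_n(t),K_n(t))$, and let
$r<t<r'$ with $r,r'\in\Theta$. Proposition \ref{compare} gives $h(r')\le h'\le h(r)$, and
Lemma \ref{stress}, applied to the discrete states, gives
$$
\|e'-e(r)\|^2\le C\big(\pi(t)-\pi(r)+m(t)-m(r)+W(r,t)^2\big).
$$
Since $\pi$ and $m$ are continuous at $t$, letting $r,r'\to t$ and using \eqref{twoest} we
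see that $(e',h')$ is uniquely determined.

\step{Step 3: Energy balance.}
By dominated convergence we can pass to the limit in \eqref{discen}. Using also
\eqref{dissle} and \eqref{lowerest}, we find
\begin{align*}
\qs(e(t))+\Diss(0,t)&\le\limsup_{n\to\infty}\qs(e_n(t))+\pi(t)+\kappa m(t)\\
&\le\qs(e_0)+\int_0^t\la e,\nabla\dot w\ra\,dr\le\qs(e(t))+\Diss(0,t).
\end{align*}
Therefore the limit is a relaxed evolution, $\qs(e_n(t))\to\qs(e(t))$, and both
inequalities in \eqref{dissle} are equalities. This proves (2), together with
$m(t)=\int(h(0)-h(t))\,d\hs$.

\step{Step 4: Conclusion.}
Since $h(0)=h_{K_0}$, Proposition \ref{noporous} shows that $h(t)=h_{K(t)}$ with
$K(t):=\{h(t)=0\}$. Setting $u(t):=z(t)+w(t)$ and $p(t):=Dz(t)+\nabla w(t)-e(t)$ on
$\Omb\setminus K(t)$, we obtain a quasistatic evolution with initial value $c_0$. Finally
$m(t)=\hs(K(t)\setminus K_0)$, so that (1) and (3) follow from \eqref{limits}.
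\end{proof}

\section{The crack grows only by jumps}\label{jumpsec}
In the last two sections $t\mapsto(u(t),e(t),p(t),K(t))$ is an arbitrary quasistatic
evolution, not necessarily obtained by discretization. We use the notation of Section
\ref{relaxed}, we put $\Sigma:=K(T)$, and we fix an orientation of $\Sigma$. Let
$$
K^-(t):=\bigcup_{s<t}K(s),\qquad K^+(t):=\bigcap_{s>t}K(s),
$$
where $s\in[0,T]$ is rational, with the conventions $K^-(0):=K(0)$ and $K^+(T):=K(T)$. We
call $t$ a {\it jump time} if $\hs(K^+(t)\setminus K^-(t))>0$. There are at most countably
many jump times.

We need a dominated convergence lemma for traces, which holds uniformly on finite families
of any cardinality.

\begin{lemma}\label{traces}
Let $\Lambda$ be a finite positive measure on $\R^N$. For every $k$ let $\mathcal F_k$ be a
finite family of functions $b\in BV(\R^N)$ which vanish outside $\Om$ and satisfy
$0\le b\le1$ and $|Db|\le\Lambda$. If $\max_{b\in\mathcal F_k}\|b\|_{L^1}\to0$, then
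$$
\int_\Sigma\max_{b\in\mathcal F_k}(b^++b^-)\,d\hs\to0 .
$$
\end{lemma}

\begin{proof}
The bound $|Db|\le\Lambda$ is preserved by taking the maximum of two functions $b_1,b_2$.
Indeed, the diffuse part of $D(b_1\vee b_2)$ coincides with that of $Db_1$ on
$\{\tilde b_1>\tilde b_2\}$ and with that of $Db_2$ elsewhere, while
$|[b_1\vee b_2]|\le|[b_1]|\vee|[b_2]|$. Hence $g_k:=\max\mathcal F_k$ satisfies
$|Dg_k|\le\Lambda$, and its traces are the maxima of the traces.

Let $M\Lambda$ be the Hardy--Littlewood maximal function of $\Lambda$, which is finite a.e.
The Poincar\'e inequality on the balls $B_{2^{-i}r}(x)$, summed over $i\ge0$, gives
$$
b(x)\le C\,r\,M\Lambda(x)+|B_r|^{-1}\|b\|_{L^1}
$$
at every Lebesgue point $x$ of $b\in\mathcal F_k$. Letting $k\to\infty$ and then $r\to0$, we
obtain $g_k\to0$ a.e., hence in $L^1$.

Finally, let $G$ be a Lipschitz graph over a cube, and let $U_r$ be the open strip of height
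$r$ lying on one side of $G$. The trace of $g_k$ from this side has integral on $G$ at most
$$
C\Big(\Lambda(U_r)+\frac1r\int_{U_r}g_k\,dx\Big).
$$
Since $\Lambda(U_r)\to0$ as $r\to0$, the traces of $g_k$ tend to zero in $L^1(G)$. Finitely
many such graphs cover $\Sigma$ up to a set of arbitrarily small measure, and $g_k\le1$, so
the conclusion follows.
\end{proof}

\begin{theorem}\label{purejump}
Up to an $\hs$-null set, $K(T)\setminus K(0)$ is the union of the sets
$K^+(t)\setminus K^-(t)$ as $t$ ranges over the jump times. In particular
$t\mapsto\hs(K(t))$ is a pure jump function.
\end{theorem}

\begin{proof}
For $x\in\Sigma\setminus K(0)$ let $\theta(x)$ be the infimum of the times
$r\in(\mathbb Q\cap[0,T])\cup\{T\}$ such that $x\in K(r)$. Up to null sets,
$\{\theta=t\}=K^+(t)\setminus K^-(t)$, and $s\le\theta\le t$ on $K(t)\setminus K(s)$. So we
have to prove that $\theta$ takes only countably many values outside a null set.

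It is enough to do so on each set $S:=\Sigma_{jl}\setminus K(0)$ of positive measure, with
$\Sigma_{jl}$ as in \eqref{sjl}. Let $\bar t$ be the essential supremum of $\theta$ on $S$.
The monotone function $\rho(t):=\Diss(0,t)+W(0,t)$ has at most countably many
discontinuities. Hence it suffices to fix $0<t^*<\bar t$ and to show that
$$
Z:=\{x\in S:\ \theta(x)<t^*,\ \rho\text{ is continuous at }\theta(x)\}
$$
is a null set. Notice that $S^*:=S\cap\{\theta>t^*\}$ has positive measure and does not meet
$K(t^*)$.

\step{Step 1: A dominating measure.}
The measures $\sum_i|p(t_i)-p(t_{i-1})|\res(\Omb\setminus\Sigma)$, indexed by the partitions
of $[0,T]$, increase under refinement and have mass at most $\Diss(0,T)$. They have
therefore a finite least upper bound $\Pi$. Since $|e(t)|\le1$, we have $|f_{st}|\le g$ for
all $s<t$, where $g:=2+\int_0^T|\nabla\dot w(r)|\,dr\in L^2(\Om)$. Outside $\Sigma$ we have
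$Dv_{st}=p(t)-p(s)+f_{st}$. Consequently, for every $a\in X_\Sigma$,
\begin{equation}\label{dom}
\big|D\big(|v_{st}-a|\wedge1\big)\big|\le\Lambda:=\Pi+g+\hs\res\Sigma .
\end{equation}

\step{Step 2: Short intervals produce small openings.}
Let $\gamma_k\to0$, and let $\mathcal I_k$ be a finite family of intervals
$[s,t]\subseteq[0,t^*]$ with $\rho(t)-\rho(s)\le\gamma_k$. We claim that
\begin{equation}\label{small}
\max_{[s,t]\in\mathcal I_k}|[v_{st}]|\to0\qquad\text{in $\hs$-measure on }S .
\end{equation}
By \eqref{fst}, the quantity
$|Dv_{st}|(\R^N\setminus\Sigma)\le d(s,t)+\|f_{st}\|_{L^1}$ tends to zero uniformly on
$\mathcal I_k$. Corollary \ref{poincare} provides $a_{st}\in X_\Sigma$ such that
$|v_{st}-a_{st}|\wedge1\to0$ in $L^1$, uniformly on $\mathcal I_k$. On $S$ the jump
$[a_{st}]$ is a constant $c_{st}$. By \eqref{dom} and Lemma \ref{traces},
$$
\max_{[s,t]\in\mathcal I_k}\big|[v_{st}]-c_{st}\big|\to0
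\qquad\text{in $\hs$-measure on }S .
$$
Given $\eps>0$, for large $k$ this maximum is at most $\eps$ on at least half of $S^*$. On
the other hand $\int_{S^*}|[v_{st}]|\,d\hs\le d(s,t)\le\gamma_k$, because $S^*$ does not meet
$K(t)$. Hence $|c_{st}|\le\eps+2\gamma_k/\hs(S^*)$ for all $[s,t]\in\mathcal I_k$, and
\eqref{small} follows.

\step{Step 3: Conclusion.}
Take a sequence of partitions of $[0,t^*]$ with vanishing mesh. For a.e.\ $x\in Z$ there is
exactly one interval $[s,t]$ of the $k$-th partition such that $x\in K(t)\setminus K(s)$,
and it contains $\theta(x)$. Put
$$
y_k(x):=|[v_{st}](x)|,\qquad r_k(x):=\rho(t)-\rho(s).
$$
By the definition of $Z$ we have $r_k\to0$ a.e.\ on $Z$, so there are $\gamma_k\to0$ with
$\hs(Z\cap\{r_k>\gamma_k\})\to0$. Applying \eqref{small} to the intervals of the $k$-th
partition on which $\rho$ increases by at most $\gamma_k$, we deduce that $y_k\to0$ in
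measure on $Z$. On the other hand, summing \eqref{opening} over the partition and using
Lemma \ref{lower}, we get $\int_Z(\kappa-y_k)^+\,d\hs\to0$. Therefore $\hs(Z)=0$.
\end{proof}

\section{The number of jumps}\label{numbersec}
We begin with a description of a single jump, which is valid in every dimension.

\begin{lemma}\label{onejump}
Let $t$ be a jump time, let $m:=\hs(K^+(t)\setminus K^-(t))$, and let $f:=e^+-e^-$, where
$e^\pm$ are the one-sided limits of $e$ at $t$ (with $e^-=e(0)$ if $t=0$, and $e^+=e(T)$ if
$t=T$). Then $\|f\|^2=2\kappa m$, and there is $v\in X$ such that for every compact interval
$I$
\begin{equation}\label{bands}
\int_{\{v\in I\}}|f|^2\,dx\le m|I|,\qquad
|D\tau_I(v)|(\R^N\setminus\Sigma)\le2\int_{\{v\in I\}}|f|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $h^\pm:=h_{K^\pm(t)}$. The pairs $(e^\pm,h^\pm)$ are stable by Remark \ref{remconv} and
Theorem \ref{stabthm}. Take $s_k\uparrow t$ and $t_k\downarrow t$, with $s_k=0$ if $t=0$ and
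$t_k=T$ if $t=T$. We apply Propositions \ref{compu} and \ref{lsc} to
$(v_{s_kt_k},f_{s_kt_k})$ and to the cracks $K(t_k)$. The energy balance on $[s_k,t_k]$ then
yields $v\in X$ with
$$
\qs(e^-+f)+\ps_{h^+}(v,f)+\kappa m\le\qs(e^-).
$$
By the stability of $(e^-,h^-)$ and \eqref{CP}, we have
$\qs(e^-+\lambda f)+\lambda\ps_{h^+}(v,f)+\kappa m\ge\qs(e^-)$ for all $\lambda>0$. Thus
equality holds at $\lambda=1$, and the derivative in $\lambda$ vanishes there. This gives
\begin{equation}\label{flow}
\la e^+,f\ra+\ps_{h^+}(v,f)=0,\qquad
\kappa m=\qs(e^-)-\qs(e^+)+\la e^+,f\ra=\qs(f).
\end{equation}

Let $v_I:=\tau_I(v)$ and $f_I:=1_{\{v\in I\}}f$. Both $\tau_I$ and $r\mapsto r-\tau_I(r)$ are
nondecreasing, so \eqref{chain} gives
$$
\ps_{h^+}(v,f)=\ps_{h^+}(v_I,f_I)+\ps_{h^+}(v-v_I,f-f_I).
$$
The first expression in \eqref{flow} is therefore the sum of the analogous expressions for
$(v_I,f_I)$ and $(v-v_I,f-f_I)$. These are nonnegative by \eqref{euler}, so they both vanish,
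and
$$
\ps_{h^+}(v_I,f_I)=-\la e^+,f_I\ra\le\|f_I\|_{L^1}.
$$
This implies the second inequality in \eqref{bands}. Applying \eqref{euler} to $(e^-,h^-)$
and using $|[v_I]|\le|I|$, we obtain
$$
-\la e^-,f_I\ra\le\ps_{h^+}(v_I,f_I)+m|I|=-\la e^+,f_I\ra+m|I|,
$$
which is the first inequality.
\end{proof}

In the plane, the two bounds in \eqref{bands} prevent the traces of $v$ on $\Sigma$ from
concentrating near a few values. To state this, for a Borel set $U\subseteq\R$ we put
$$
\beta(U):=\hs(\Sigma\cap\{v^+\in U\})+\hs(\Sigma\cap\{v^-\in U\}).
$$

\begin{lemma}\label{planar}
Let $N=2$, and let $m$, $f$, $v$ be as in Lemma \ref{onejump}. Let $C\subset\R$ be a set
which contains $0$ and has at most $J$ elements, let $s\ge128\,m$, and let
$U:=\{r\in\R:\dist(r,C)>s\}$. Then
\begin{equation}\label{planarest}
2\kappa\le8Js+128\,\big(s^{-1}\|f\|_{L^1}+\beta(U)\big).
\end{equation}
\end{lemma}

\begin{proof}
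Let $\delta:=64\,m$, and for $i\in\mathbb Z$ set
$$
I_i:=[i\delta,(i+1)\delta],\qquad\tilde I_i:=I_{i-1}\cup I_i\cup I_{i+1},\qquad
A_i:=\int_{\{v\in I_i\}}|f|\,dx .
$$
By \eqref{bands}, $f=0$ a.e.\ on each level set of $v$, so $\sum_iA_i=\|f\|_{L^1}$.

Assume that $0\notin\tilde I_i$. The function $\psi:=\tau_{I_{i-1}}(v)-\tau_{I_{i+1}}(v)$
has values in $[0,\delta]$, equals $\delta$ on $\{v\in I_i\}$, and vanishes on
$\{v\notin\tilde I_i\}$. The Sobolev inequality in the plane and \eqref{bands} give
$$
\delta\,|\{v\in I_i\}|^{1/2}\le\|\psi\|_{L^2}\le|D\psi|(\R^2)
\le2(A_{i-1}+A_{i+1})+\delta\beta(\tilde I_i).
$$
Since $A_i\le(m\delta)^{1/2}|\{v\in I_i\}|^{1/2}$, again by \eqref{bands}, and
$(m/\delta)^{1/2}=\frac18$, we obtain
\begin{equation}\label{recursion}
A_i\le\tfrac14(A_{i-1}+A_{i+1})+8m\,\beta(\tilde I_i).
\end{equation}

Let $\omega_i:=\min\{1,(s^{-1}\dist(i\delta,C)-2)^+\}$, so that
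$|\omega_{i+1}-\omega_i|\le\delta/s$. If $\omega_i>0$, then $\tilde I_i\subseteq U$ because
$2\delta\le s$, and in particular \eqref{recursion} holds. Every point belongs to at most
four intervals $\tilde I_i$. Multiplying \eqref{recursion} by $\omega_i$ and summing, we get
$$
\sum_i\omega_iA_i\le\frac12\sum_i\omega_iA_i+\frac\delta{2s}\|f\|_{L^1}+32\,m\,\beta(U),
$$
that is $\sum_i\omega_iA_i\le64\,m\,(s^{-1}\|f\|_{L^1}+\beta(U))$.

Now $\omega_i=1$ whenever $I_i$ meets $\{\dist(\cdot,C)>4s\}$, and the complement of this set
is covered by $J$ intervals of length $8s$. Using \eqref{bands} and $|f|\le2$, we conclude
that
$$
2\kappa m=\|f\|^2\le8Js\,m+2\sum_i\omega_iA_i ,
$$
and \eqref{planarest} follows.
\end{proof}

\begin{theorem}\label{finite}
If $N=2$, every quasistatic evolution has finitely many jump times. Consequently there are
$0=t_0<t_1<\dots<t_q=T$ such that $K(t)$ is constant on each interval $(t_{i-1},t_i)$.
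\end{theorem}

\begin{proof}
Suppose that there is a sequence of distinct jump times, and let $m_k$, $f_k$, $v_k$,
$\beta_k$ be the corresponding objects. Since $\sum_km_k\le\hs(\Sigma)$, we have
$\|f_k\|^2=2\kappa m_k\to0$, and passing to a subsequence we may assume that
$\sum_k\|f_k\|_{L^1}<+\infty$. By \eqref{bands},
$|Dv_k|(\R^2\setminus\Sigma)\le2\|f_k\|_{L^1}$. Corollary \ref{poincare} provides
$a_k\in X_\Sigma$ such that $b_k:=|v_k-a_k|\wedge1\to0$ in $L^1$. All the measures $|Db_k|$
are bounded by the finite measure
$$
\hs\res\Sigma+\sum_k|Dv_k|\res(\R^2\setminus\Sigma).
$$
By Lemma \ref{traces}, $v_k^\pm-a_k^\pm\to0$ in measure on $\Sigma$.

Choose $J\ge1$ such that $\hs(\Sigma\setminus\bigcup_{j,l<J}\Sigma_{jl})\le\kappa/512$, and
let $s:=\kappa/(8J)$. Let $C_k$ be the set of the values taken by $a_k$ on the pieces $P_j$
with $j<J$. It contains $0$, which is the value on $P_0$. Since $a_k^\pm\in C_k$ on
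$\bigcup_{j,l<J}\Sigma_{jl}$, the sets $U_k:=\{\dist(\cdot,C_k)>s\}$ satisfy
$\limsup_k\beta_k(U_k)\le\kappa/256$. Lemma \ref{planar} applies for large $k$, and in the
limit it gives $2\kappa\le\kappa+\kappa/2$, which is absurd.

The last assertion follows from Theorem \ref{purejump}.
\end{proof}

The restriction to the plane cannot be removed. In higher dimension a crack of finite area
can enclose infinitely many bars of the same length, and these may break one after the
other.

\begin{example}\label{tubes}
Let $N\ge3$, $L:=2\kappa$, $T:=1$ and $\Om:=(0,1)^{N-1}\times(0,L)$. For $k\ge2$ consider the
disjoint cubes $R_k:=(2\cdot2^{-k},3\cdot2^{-k})^{N-1}$. Let $b$ be a Lipschitz function on
$\R^{N-1}$ equal to $b_k:=1+2^{-k}$ on $R_k$, and let $w(t,x):=t\,b(x')\,x_N$. We set
$t_k:=1/b_k$ and
$$
K_0:=\Big(\partial\Om\setminus\bigcup_kR_k\times\{0,L\}\Big)
\cup\bigcup_k\partial R_k\times[0,L],\qquad
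K(t):=K_0\cup\bigcup_{t_k<t}R_k\times\{L\}.
$$
These sets have finite measure because $\sum_k2^{-k(N-2)}<+\infty$. Let $u(t):=w(t)$ on the
bars $R_k\times(0,L)$ with $t\le t_k$, and $u(t):=0$ elsewhere. Let $e(t):=\nabla u(t)$ and
$p(t):=0$. These configurations are admissible, and \eqref{balance} holds, since both sides
are equal to $\kappa\sum_k|R_k|\,(b_k\min\{t,t_k\})^2$.

As in the proof of Theorem \ref{stabthm}, it is enough to check \eqref{stable} for
$v\in X\cap BV(\R^N)$. Since $e(t)$ vanishes outside the unbroken bars, by slicing we can
argue on a single vertical line through such a bar. This line does not meet $K(t)$, and in
the bar the strain is vertical and equal to $s:=tb_k\in[0,1]$. If the slice of $v$ has a
jump larger than $\kappa$, its contribution to $\cs_{h_{K(t)}}(v,f)$ is at least
$$
\kappa\ge\tfrac12Ls^2\ge-\int_0^L\big(sf_N+\tfrac12f_N^2\big)\,dx_N .
$$
Otherwise, since the slice vanishes outside $[0,L]$, its contribution is at least
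$|\int_0^Lf_N\,dx_N|\ge-\int_0^Lsf_N\,dx_N$. In both cases \eqref{stable} follows by
integration. We have thus obtained a quasistatic evolution for which every $t_k$ is a jump
time.
\end{example}

\end{document}
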